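\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=4pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Proj}{\mathbb P}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Dmod}{\mathcal D}
\newcommand{\svect}{\mathbf s}
\newcommand{\one}{\mathbf 1}
\newcommand{\PV}{\operatorname{PV}}
\newcommand{\tr}{\operatorname{tr}}
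\newcommand{\HCR}{H_{\mathrm{CR}}}
\newcommand{\Ztop}{Z^{\mathrm{top}}}

\title[Principal value integrals and Bernstein--Sato ideals]{A vanishing theorem for principal value integrals and the strong monodromy conjecture on Fano cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $E$ be a divisor on a log resolution of a tuple $F$ of regular functions. The contribution of $E$ to the residue of the zeta function of $F$ is a principal value integral on a Calabi--Yau pair. The strong monodromy conjecture predicts that such contributions cancel unless the corresponding hyperplane lies in the zero locus of the Bernstein--Sato ideal $B_F$. We prove a vanishing theorem for the Poincar\'e and topological realizations of these integrals, in every dimension and for exponents of arbitrary signs. The integral is zero whenever the pair moves in a projective family whose line of volume forms has nonzero degree on some two-sphere. No group action is required. The proof evaluates the integral at roots of unity by means of the quantum cohomology of root stacks. As an application, we determine the poles of normal crossings tuples of at least two forms on the cone over a subcanonically embedded Fano manifold, and prove the multivariable strong monodromy conjecture for general such tuples. The cancellation at the vertex is governed by the defect of the dual variety.
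\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Bernstein--Sato ideals and candidate poles}
Let $F=(f_1,\ldots,f_r)$ be nonzero regular functions on a smooth complex affine variety $X$. Put $f=\prod_if_i$ and $\svect=(s_1,\ldots,s_r)$. The \emph{Bernstein--Sato ideal} of $F$ is
\[
B_F=\{b\in\C[\svect]:\ b(\svect)F^{\svect}\in\Dmod_X[\svect]F^{\svect+\one}\}.
\]
Choose a log resolution $\mu:Y\to X$ of $f$, and let $\mathcal E$ be the set of components of the total transform of $(f=0)$. For $E\in\mathcal E$, write
\[
L_E(\svect)=\sum_i\operatorname{ord}_E(f_i)s_i,\qquad k_E=\operatorname{ord}_E(K_{Y/X}).
\]
Budur, van der Veer, and Van Werde \cite{BVV} showed that the codimension-one components of $Z(B_F)$ have equations $L_E+k_E+c=0$ with $c\in\Z_{>0}$. Guo and Xiang \cite{GX} bounded $c$ from above. One then wants to know which of these hyperplanes occur. For $c=1$ there is a prediction in terms of the topological zeta function at a point $x$,
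\[
\Ztop_{F,x}(\svect)=\sum_{I\subseteq\mathcal E}\chi\bigl(E_I^\circ\cap\mu^{-1}(x)\bigr)\prod_{E\in I}\frac1{L_E(\svect)+k_E+1},
\]
where $E_I^\circ$ is the set of points lying on exactly the components in $I$.

\begin{conjecture}[{\cite{DL}, \cite[Conjecture 1.17]{Bud}}]\label{conj:SMC}
The polar locus of $\Ztop_{F,x}$ is contained in $Z(B_F)$.
\end{conjecture}

This is known for plane curves \cite{Loe,Tan} and for hyperplane arrangements \cite{DY,Wu}. For $r=1$, Esterov \cite{Est} treated poles of order at least $\dim X-1$, and Budur, Shi, and Zuo \cite{BSZ} proved that every divisor on the log canonical modification gives a root.

The conjecture poses two problems. One must produce components of $Z(B_F)$, and one must show that the remaining candidate poles cancel. The theorem of \cite{BSZ} addresses the first problem when a log canonical class is ample. The second was formulated by Denef and Jacobs \cite{DJ} as a vanishing problem for principal value integrals; see also \cite{Vey}. The usual arguments for it rely on a torus action, a fibration by affine lines, or an explicit formula. Here we give a criterion of a different kind. We do not prove Conjecture~\ref{conj:SMC} in general.

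\subsection{The vanishing theorem}
Let $P(Z)\in\Z[t]$ be the virtual Poincar\'e polynomial of a variety $Z$, normalized by $P(Z)=\sum_ib_i(Z)(-t)^i$ when $Z$ is smooth and projective. Put $q=t^2$.

A \emph{Calabi--Yau pair} $(E,D,\alpha)$ consists of a connected projective manifold $E$, smooth divisors $D_j$ with normal crossings, and nonzero rational numbers $\alpha_j$ such that $K_E+\sum_j(1-\alpha_j)D_j$ is zero in $H^2(E,\Q)$. Its \emph{principal value integral} is
\begin{equation}\label{eq:PV}
\PV(E,D,\alpha)=\sum_JP(D_J^\circ)\prod_{j\in J}\frac{q-1}{q^{\alpha_j}-1}
=\sum_JP(D_J)\prod_{j\in J}\frac{q-q^{\alpha_j}}{q^{\alpha_j}-1}.
\end{equation}
Here $D_J=\bigcap_{j\in J}D_j$ and $D_\varnothing=E$, and the second equality is inclusion--exclusion. This is a rational function of $t^{1/e}$, where $e$ is a common denominator of the $\alpha_j$. Its limit as $t\to1$ is the topological principal value $\sum_J\chi(D_J^\circ)\prod_{j\in J}\alpha_j^{-1}$.

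Let $B$ be a connected smooth quasi-projective variety. A \emph{family of Calabi--Yau pairs} over $B$ is a smooth projective morphism $\pi:\mathcal X\to B$ with connected fibers, together with divisors $\Delta_j$ which are smooth over $B$ and have relative normal crossings, and numbers $\alpha_j\in\Q^\times$, such that
\begin{equation}\label{eq:family}
K_{\mathcal X/B}+\sum_j(1-\alpha_j)\Delta_j=\pi^*\lambda\quad\text{in }H^2(\mathcal X,\Q)
\end{equation}
for some $\lambda\in H^2(B,\Q)$. One may think of $\lambda$ as the class of the line spanned by the multivalued volume form of the fiber.

\begin{theorem}\label{thm:vanishing}
If $\lambda$ is nonzero on $\pi_2(B)$, then the principal value integral of every fiber is zero.
\end{theorem}

The sphere need not be holomorphic, and $E\setminus D$ need not be affine. The $\alpha_j$ may be integers and may have either sign.

\subsection{Fano cones and dual defect}\label{sec:intro-cones}
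Let $V\subseteq\Proj^M$ be a connected projective manifold of dimension $n\geq1$ with $\omega_V\simeq\Oo_V(-\rho)$, where $\rho\in\Z_{>0}$. From now on, $X\subseteq\C^{M+1}$ is the affine cone over $V$. On $X\setminus\{0\}$ there is a nowhere vanishing top form $\omega$, homogeneous of weight $\rho$. Let $f_i$ be forms of degrees $d_i\geq1$ which do not vanish identically on $V$.

Choose a projective log resolution $E\to V$ of $(f=0)$ which is an isomorphism over $U=V\setminus(f=0)$. Let $D_j$ be the components of the total transform, and put
\[
\alpha_j(\svect)=L_{D_j}(\svect)+k_{D_j}+1,\qquad
\ell(\svect)=\sum_id_is_i+\rho,\qquad H=Z(\ell).
\]
The total space of $\Oo_E(-1)$ is a log resolution of $(X,f)$. Its zero section gives the \emph{vertex hyperplane} $H$. The topological and Poincar\'e zeta functions at the vertex are
\begin{equation}\label{eq:zeta}
\Ztop_F=\frac1{\ell}\sum_J\chi(D_J^\circ)\prod_{j\in J}\frac1{\alpha_j},\qquad
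Z^P_F=\frac{q-1}{q^{\ell}-1}\sum_JP(D_J^\circ)\prod_{j\in J}\frac{q-1}{q^{\alpha_j}-1}.
\end{equation}
Up to a power of $q$, the second is the Poincar\'e realization of the motivic zeta function. For real $t>1$ it is meromorphic in $\svect$. We call $H$ \emph{polar} for $Z^P_F$ if it lies in the polar locus for some such $t$.

Let $\Proj_i$ be the projective space of forms of degree $d_i$. A morphism $B\to\prod_i\Proj_i$ is an \emph{equisingular family} if the induced divisor on $V\times B$ has a projective log resolution whose total space and strata are smooth over $B$, and which restricts on each fiber to a resolution as above. The next statement includes the case $X=\C^{M+1}$.

\begin{corollary}\label{cor:equisingular}
Suppose that $F$ belongs to an equisingular family for which $\pi_2(B)\to\pi_2(\prod_i\Proj_i)$ is nonzero, and that no $\alpha_j$ vanishes identically on $H$. Then $H$ is polar neither for $\Ztop_F$ nor for $Z^P_F$.
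\end{corollary}

To define $B_F$ on the cone, let $\iota:X^\circ=X\setminus(f=0)\to\C^{M+1}$ be the inclusion. Consider the section $u=\omega F^{\svect}\otimes1$ of the right $\Dmod_{\C^{M+1}}[\svect]$-module $\iota_+(\omega_{X^\circ}[\svect]F^{\svect})$, and set
\[
B_F=\{b\in\C[\svect]:\ b\,u\in uf\cdot\Dmod_{\C^{M+1}}[\svect]\}.
\]
For smooth $X$ this is the usual ideal, by Kashiwara's equivalence. Let $V^\vee$ be the dual variety of $V$, and let $\delta=M-1-\dim V^\vee$ be the \emph{dual defect}, with $\dim\varnothing=-1$.

\begin{theorem}\label{thm:cones}
Let $r\geq2$, and suppose that the $f_i$ cut out smooth divisors with normal crossings on $V$. The following are equivalent.
\begin{enumerate}
\item $H$ is polar for $\Ztop_F$.
\item $H$ is polar for $Z^P_F$.
\item $\chi(U)\neq0$.
\item Some $d_i$ is at least $2$, or $r\geq\delta+2$.
\end{enumerate}
If these conditions hold and $F$ is general, then $H\subseteq Z(B_F)$. For general $F$ of any degrees,
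\[
B_F\cdot\Ztop_F\subseteq\C[\svect].
\]
\end{theorem}

The monodromy conjecture can fail on singular ambient spaces \cite{Rod}, so Theorem~\ref{thm:cones} is not a formal consequence of Conjecture~\ref{conj:SMC}. The cancellation behind it has a consequence for projective geometry. Write $b_i^{\mathrm{pr}}=b_i(V)-b_{i-2}(V)$ for $0\leq i\leq n$.

\begin{corollary}\label{cor:primitive}
If $\delta>0$, then
\[
P(V)=(1+q+\cdots+q^{\rho-1})\sum_{i=0}^{n-\delta}b_i^{\mathrm{pr}}(-t)^i,
\qquad b_i^{\mathrm{pr}}=b^{\mathrm{pr}}_{n-\delta-i}\quad(0\leq i\leq n-\delta).
\]
\end{corollary}

Restrictions on the Betti numbers of a defective manifold near the middle degree are classical; see \cite{LS}. The point of Corollary~\ref{cor:primitive} is the symmetry of the primitive Betti numbers.

\subsection{Proof strategy}
If $\alpha_j=1/m_j$ with $m_j\in\Z_{>0}$, then \eqref{eq:PV} is the orbifold Poincar\'e polynomial of a root stack. General exponents are not of this form, but they become so modulo any large prime $N$. The first Chern class of the resulting root stack is divisible by $N$, so its quantum cohomology is graded modulo $2N$. The value of \eqref{eq:PV} at an $N$-th root of unity is the trace of the grading automorphism. A sphere in $B$ gives a Seidel element. It is invertible, and its degree is nonzero modulo $2N$, so the trace vanishes. We then let $N$ vary.

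Seidel elements, and the periodicity they impose on quantum cohomology, go back to \cite{Sei}; see also \cite{LMP}. We use the extension to orbifolds by Tseng and Wang \cite{TW}. For circle actions, related vanishing theorems are known for genera of level $N$ \cite{Hir} and for elliptic genera of Calabi--Yau pairs \cite{Wae}. The new step is the passage from an arbitrary pair to root stacks by a congruence.

For Theorem~\ref{thm:cones}, we apply Theorem~\ref{thm:vanishing} to pencils of hyperplanes disjoint from $V^\vee$. To find $H$ in $Z(B_F)$, we differentiate a period with respect to the coefficients of $F$, as in the theory of tautological systems \cite{HLZ}.

\subsection{Organization}
Section~\ref{sec:orbifolds} recalls the facts on orbifolds that we need. Theorem~\ref{thm:vanishing} and Corollary~\ref{cor:equisingular} are proved in Section~\ref{sec:vanishing}. Section~\ref{sec:cones} proves Theorem~\ref{thm:cones} and Corollary~\ref{cor:primitive}, and ends with examples.

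\section{Root stacks and quantum cohomology}\label{sec:orbifolds}

\subsection{Root stacks}
Let $D_j$ be smooth divisors with normal crossings on a complex manifold $E$, and let $m_j$ be positive integers. The root stack $\mathfrak E\to E$ is the orbifold whose charts are obtained by extracting an $m_j$-th root of a local equation of each $D_j$; see \cite{Cad}. Its coarse space is $E$, and
\begin{equation}\label{eq:root-canonical}
K_{\mathfrak E}=K_E+\sum_j\Bigl(1-\frac1{m_j}\Bigr)D_j .
\end{equation}
Its inertia stack is the disjoint union of pieces indexed by a set $J$ and integers $1\leq a_j\leq m_j-1$ for $j\in J$. Such a piece has coarse space $D_J$ and age $\sum_{j\in J}a_j/m_j$. The Chen--Ruan cohomology \cite{CR04} is therefore
\begin{equation}\label{eq:CR}
\HCR^x(\mathfrak E)=\bigoplus_J\ \bigoplus_{(a_j)_{j\in J}}H^{\,x-2\sum a_j/m_j}(D_J,\C),\qquad x\in\Q.
\end{equation}

\subsection{The Seidel element}
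Let $(\mathfrak E,\varpi)$ be a compact symplectic orbifold with coarse space $E$. Let $\Lambda$ be the universal Novikov field over $\C$, with variable $T$. The small quantum product \cite{CR02} is an associative $\Lambda$-bilinear product on the finite-dimensional space $QH(\mathfrak E)=\HCR^*(\mathfrak E)\otimes\Lambda$. For homogeneous $a$ and $b$, it has the form
\begin{equation}\label{eq:quantum}
a*b=\sum_{\beta\in H_2(E,\Z)}(a*b)_\beta\,T^{\varpi(\beta)},\qquad
\deg(a*b)_\beta=\deg a+\deg b-2c_1(\mathfrak E)\cdot\beta .
\end{equation}

A loop of Hamiltonian diffeomorphisms of $\mathfrak E$ defines by clutching an orbifold bundle $\mathfrak P\to S^2$ with fiber $\mathfrak E$. Let $c_1^v$ be the first Chern class of its vertical tangent bundle, and let $\kappa$ be its coupling class. A \emph{section class} is an integral homology class of degree two on the coarse space of $\mathfrak P$ which maps to $[S^2]$.

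\begin{theorem}[{Tseng--Wang \cite{TW}}]\label{thm:seidel}
The genus-zero Gromov--Witten invariants of $\mathfrak P$ in section classes $\sigma$ define an element
\[
S=\sum_\sigma S_\sigma\,T^{\kappa(\sigma)}\in QH(\mathfrak E),\qquad
S_\sigma\in\HCR^{-2c_1^v\cdot\sigma}(\mathfrak E),
\]
which is invertible for the quantum product.
\end{theorem}

Invertibility holds because the construction gives a homomorphism from the fundamental group of the Hamiltonian group to $QH(\mathfrak E)^\times$. The degree of $S_\sigma$ comes from the virtual dimension formula. The variable that records first Chern classes has been set equal to $1$.

\section{Roots of unity and the vanishing theorem}\label{sec:vanishing}

Fix a family as in \eqref{eq:family} and a fiber $(E,D,\alpha)$. Choose a smooth map $\varphi:S^2\to B$, passing through the corresponding point of $B$, such that
\[
k=\int_{S^2}\varphi^*\lambda\neq0 .
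\]
Let $N$ be an odd prime dividing neither the numerator nor the denominator of $k$ or of any $\alpha_j$. Choose odd positive integers $m_j$ with
\begin{equation}\label{eq:congruence}
m_j\alpha_j\equiv1\pmod N .
\end{equation}
All congruences modulo $N$ are taken in the localization $\Z_{(N)}$. Let $\mathfrak X\to\mathcal X$ be the root stack of orders $m_j$ along the $\Delta_j$. It is smooth and proper over $B$, and its fiber is the root stack $\mathfrak E$ of $E$.

\subsection{A Hamiltonian bundle}

\begin{lemma}\label{lem:hamiltonian}
There is a K\"ahler form on $\mathfrak E$ for which $\mathfrak P=\varphi^*\mathfrak X\to S^2$ is the bundle associated with a Hamiltonian loop.
\end{lemma}

\begin{proof}
Let $\varpi_0$ be a K\"ahler form on the quasi-projective manifold $\mathcal X$. Give each $\Oo(\Delta_j)$ a Hermitian metric, and let $\tau_j$ be its canonical section. In an orbifold chart where $\tau_j=z_j^{m_j}$, the function $\|\tau_j\|^{2/m_j}$ is $|z_j|^2$ times a smooth positive function. Hence
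\[
\varpi=\varpi_0+\epsilon\sum_jdd^c\|\tau_j\|^{2/m_j}
\]
is a smooth closed form on $\mathfrak X$. The pullback of $\varpi_0$ is semipositive. Its kernel at a point is spanned by the $\partial_{z_j}$ for which $z_j=0$ and $m_j>1$, and the sum over $j$ is positive definite on this kernel. For small $\epsilon>0$, the form $\varpi$ is therefore positive over the compact set $\varphi(S^2)$.

Its pullback to $\mathfrak P$ is closed and nondegenerate on the fibers. The $\varpi$-orthogonal complements of the fibers thus form a connection with symplectic parallel transport. Trivialize $\mathfrak P$ over each hemisphere by transport along meridians. Since $\varpi$ is closed, the curvature on two horizontal lifts $v,w$ is, up to sign, the fiberwise Hamiltonian vector field of the function $\varpi(v,w)$; see \cite[Chapter 6]{MS}. This identity is local and holds in orbifold charts. Integrating it along meridians shows that the clutching loop is Hamiltonian.
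\end{proof}

\begin{lemma}\label{lem:degrees}
For every $\beta\in H_2(E,\Z)$ and every section class $\sigma$ of $\mathfrak P$,
\[
c_1(\mathfrak E)\cdot\beta\equiv0,\qquad c_1^v\cdot\sigma\equiv-k\pmod N .
\]
Both intersection numbers lie in $A=\Z[1/\prod_jm_j]$.
\end{lemma}

\begin{proof}
The last assertion follows from \eqref{eq:root-canonical}. Combining that formula with \eqref{eq:family} gives
\[
-K_{\mathfrak X/B}=-\pi^*\lambda+\sum_j\Bigl(\frac1{m_j}-\alpha_j\Bigr)\Delta_j .
\]
The classes $\beta$ and $\sigma$ map to integral classes on $\mathcal X$, so their intersection numbers with the $\Delta_j$ are integers. By \eqref{eq:congruence}, the sum contributes zero modulo $N$. Finally, $\pi^*\lambda$ takes the values $0$ on $\beta$ and $k$ on $\sigma$.
\end{proof}

\subsection{The trace of the grading}
Let $\zeta$ be a primitive $N$-th root of unity. The power $\zeta^x$ is defined for $x\in\Z_{(N)}$ by reduction modulo $N$. Since the $m_j$ are odd, $(-1)^x$ is defined in the same way for $x\in A$. We obtain a character
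\[
\psi:A\longrightarrow\C^\times,\qquad\psi(x)=(-1)^x\zeta^x .
\]
All degrees in \eqref{eq:CR} lie in $A$. Let $\Psi$ be the $\Lambda$-linear endomorphism of $QH(\mathfrak E)$ which acts on $\HCR^x(\mathfrak E)$ by $\psi(x)$.

\begin{lemma}\label{lem:trace}
Let $e$ be the least common denominator of the $\alpha_j$. The rational function $\PV(E,D,\alpha)$ is regular at $t^{1/e}=\zeta^{1/e}$, and its value there is $\tr\Psi$.
\end{lemma}

\begin{proof}
The number $2\alpha_j$ is a unit in $\Z_{(N)}$. Thus $\zeta^{2\alpha_j}\neq1$, which gives regularity. By \eqref{eq:congruence}, we have $\psi(2/m_j)=\zeta^{2\alpha_j}$. The $m_j$-th power of this number is $\zeta^2$, so
\[
\sum_{a=1}^{m_j-1}\psi(2a/m_j)=\frac{\zeta^2-\zeta^{2\alpha_j}}{\zeta^{2\alpha_j}-1}.
\]
Now \eqref{eq:CR} gives
\[
\tr\Psi=\sum_J\Bigl(\sum_ib_i(D_J)(-\zeta)^i\Bigr)\prod_{j\in J}\frac{\zeta^2-\zeta^{2\alpha_j}}{\zeta^{2\alpha_j}-1}.
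\]
This is the stated value of the last expression in \eqref{eq:PV}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Lemma~\ref{lem:degrees} gives $\psi(2c_1(\mathfrak E)\cdot\beta)=1$ for every $\beta$. By \eqref{eq:quantum}, the map $\Psi$ is a ring automorphism of $QH(\mathfrak E)$.

Let $S$ be the Seidel element of the bundle in Lemma~\ref{lem:hamiltonian}. Lemma~\ref{lem:degrees} also gives $\psi(-2c_1^v\cdot\sigma)=\zeta^{2k}$ for every section class. Hence $\Psi(S)=\zeta^{2k}S$. If $m_S$ denotes quantum multiplication by $S$, then
\[
\Psi\circ m_S=\zeta^{2k}\,m_S\circ\Psi .
\]
By Theorem~\ref{thm:seidel}, $m_S$ is invertible. Thus $\Psi$ is conjugate to $\zeta^{2k}\Psi$. Since $\zeta^{2k}\neq1$, we obtain $\tr\Psi=0$.

By Lemma~\ref{lem:trace}, the function $\PV(E,D,\alpha)$ of $t^{1/e}$ vanishes at a primitive $N$-th root of unity. This holds for all but finitely many primes $N$, and the function does not depend on $N$. It is therefore zero.
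\end{proof}

\subsection{Equisingular families}

\begin{proof}[Proof of Corollary~\ref{cor:equisingular}]
Let $\mathcal X\to V\times B$ be the simultaneous resolution, with boundary components $\Delta_j$. Let $h$ and $h_i$ be the hyperplane classes of $V$ and $\Proj_i$. Omitting pullbacks, we have
\[
K_{\mathcal X/B}=-\rho h+\sum_jk_{D_j}\Delta_j,\qquad
\sum_j\operatorname{ord}_{D_j}(f_i)\,\Delta_j=d_ih+h_i .
\]
Consequently, for $\svect\in H\cap\Q^r$,
\[
K_{\mathcal X/B}+\sum_j\bigl(1-\alpha_j(\svect)\bigr)\Delta_j
=-\ell(\svect)h-\sum_is_ih_i=-\sum_is_ih_i .
\]
Choose a sphere in $B$ on which the degrees $e_i$ of the $h_i$ are not all zero. Since $\rho\neq0$, the linear form $\sum_ie_is_i$ does not vanish identically on $H$. Neither does any $\alpha_j$. Theorem~\ref{thm:vanishing} therefore applies at all rational points of $H$ outside finitely many proper affine subspaces.

It follows that the sum over $J$ in $Z^P_F$ vanishes on $H$ for each $t>1$. Letting $t\to1$ gives the same statement for $\Ztop_F$. The remaining factors in \eqref{eq:zeta} have only simple poles along $H$.
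\end{proof}

\section{Dual defect and the vertex hyperplane}\label{sec:cones}

We keep the notation of \S\ref{sec:intro-cones}. In this section the $f_i$ cut out smooth divisors $D_i$ with normal crossings on $V$. We may thus take $E=V$ and $\alpha_i=s_i+1$. Write $[m]=(q^m-1)/(q-1)$.

\subsection{Linear sections of a defective manifold}
Let $V_j$ denote a transverse intersection of $V$ with $j$ hyperplanes. These intersections form a smooth projective family over a connected base, so $P(V_j)$ depends only on $j$.

\begin{proposition}\label{prop:sections}
Suppose that $\delta>0$, and put $p=P(V)/[\rho]$. Then
\[
P(V_j)=p\,[\rho-j]\qquad(0\leq j\leq\delta+1).
\]
\end{proposition}

\begin{proof}
By Ein's theorem \cite[Theorem 2.4]{Ein}, a manifold of defect $\delta>0$ contains a line of anticanonical degree $(n+\delta+2)/2$. This is also clear when $V$ is a linear space, where $\delta=n$. Hence
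\begin{equation}\label{eq:ein}
2\rho=n+\delta+2 .
\end{equation}
Since $\delta\leq n$, we have $\rho\geq\delta+1$.

As $V^\vee$ has codimension $\delta+1$, there are independent linear forms $l_1,\ldots,l_{\delta+1}$ whose projective span is disjoint from $V^\vee$. Any independent forms in this span cut $V$ transversally. Indeed, a failure of transversality at a point would give a nonzero combination whose hyperplane is tangent to $V$ there. Take $V_j=V\cap(l_1=\cdots=l_j=0)$.

Let $0\leq j\leq\delta-1$. Then $V_j$ has positive dimension and is connected, and $K_{V_j}=-(\rho-j)h$. The pencil spanned by $l_{j+1}$ and $l_{j+2}$ defines a divisor $\Delta\subset V_j\times\Proj^1$ which is smooth over $\Proj^1$. We have
\[
K_{V_j\times\Proj^1/\Proj^1}+(\rho-j)\Delta=(\rho-j)\,\pi^*c_1\bigl(\Oo_{\Proj^1}(1)\bigr).
\]
Since $\rho-j\geq2$, Theorem~\ref{thm:vanishing} applies with $\alpha=1-\rho+j$. It gives
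\[
P(V_j)=P(V_{j+1})\,\frac{q^\alpha-q}{q^\alpha-1}=P(V_{j+1})\,\frac{[\rho-j]}{[\rho-j-1]}.
\]
This proves the formula for $V_0,\ldots,V_\delta$.

For the last case, take $j=\delta-1$ in this construction. The map $\Delta\to V_{\delta-1}$ is an isomorphism away from $V_{\delta+1}$, and the preimage of $V_{\delta+1}$ is $V_{\delta+1}\times\Proj^1$. On the other hand, the Leray spectral sequence of $\Delta\to\Proj^1$ degenerates \cite{Del68}. Thus
\[
P(V_{\delta-1})+qP(V_{\delta+1})=P(\Delta)=(1+q)P(V_\delta).
\]
The formula for $V_{\delta+1}$ follows from the identity $[m+1]+q[m-1]=(1+q)[m]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:primitive}]
By Proposition~\ref{prop:sections}, $p=P(V)-qP(V_1)$ is a polynomial in $t$. By the Lefschetz hyperplane theorem, its coefficient of $t^i$ is $(-1)^ib_i^{\mathrm{pr}}$ for $i\leq n$. Its degree is $2n-2(\rho-1)$, which equals $n-\delta$ by \eqref{eq:ein}. This degree is even. Finally, $p$ is palindromic because $P(V)$ and $[\rho]$ are.
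\end{proof}

\begin{proposition}\label{prop:cancellation}
Suppose that $\delta>0$, that every $d_i$ equals $1$, and that $r\leq\delta+1$. Then
\[
Z^P_F=p\prod_{i=1}^r\frac{q-1}{q^{s_i+1}-1},\qquad
\Ztop_F=\frac{\chi(V)}{\rho}\prod_{i=1}^r\frac1{s_i+1}.
\]
\end{proposition}

\begin{proof}
Put $\beta_i=(q-q^{s_i+1})/(q^{s_i+1}-1)$. Then
\[
1+\beta_i=\frac{q-1}{q^{s_i+1}-1},\qquad1+\frac{\beta_i}q=q^{s_i}(1+\beta_i).
\]
By inclusion--exclusion and Proposition~\ref{prop:sections}, the sum over $J$ in $Z^P_F$ equals
\[
\begin{aligned}
p\sum_J\bigl[\rho-|J|\bigr]\prod_{i\in J}\beta_i
&=\frac p{q-1}\Bigl(q^\rho\prod_i\bigl(1+\beta_i/q\bigr)-\prod_i(1+\beta_i)\Bigr)\\
&=p\,\frac{q^{\ell}-1}{q-1}\prod_i(1+\beta_i).
\end{aligned}
\]
This gives the first formula. The second is its limit as $t\to1$.
\end{proof}

\subsection{The Euler characteristic of the complement}

\begin{lemma}\label{lem:euler}
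Let $r\geq2$. Then $\chi(U)=0$ if and only if every $d_i$ equals $1$ and $r\leq\delta+1$.
\end{lemma}

\begin{proof}
Enlarging $M$ does not change $\delta$, so we may assume $n<M$. Let $\mathcal J$ be the first jet bundle of $\Oo_V(1)$, and put $a_j=\int_Vc_{n-j}(\mathcal J)h^j$. The conormal variety $C\subset V\times(\Proj^M)^\vee$ is the projectivization of the kernel of the surjection $\Oo_V^{M+1}\to\mathcal J$. It has dimension $M-1$. If $\check h$ is the hyperplane class of the second factor, the formula for Segre classes gives
\[
a_j=\int_Ch^j\,\check h^{M-1-j}.
\]
Thus $a_j\geq0$. The image of $C$ in the second factor is $V^\vee$, and $h$ is ample on the fibers of this projection. Hence $a_j=0$ for $j<\delta$, and $a_\delta>0$.

The jet sequence gives $c(\Omega^1_V)=c(\mathcal J(-1))=\sum_ic_i(\mathcal J)(1-h)^{n+1-i}$. The residue sequence gives $c(\Omega^1_V(\log D))=c(\Omega^1_V)\prod_i(1-d_ih)^{-1}$. Therefore
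\[
\begin{aligned}
(-1)^n\chi(U)=\int_Vc_n\bigl(\Omega^1_V(\log D)\bigr)
&=\sum_{j=0}^na_j\operatorname*{Res}_{z=0}\Bigl(\frac{1-z}z\Bigr)^{j+1}\frac{dz}{\prod_i(1-d_iz)}\\
&=\sum_{j=0}^na_j\operatorname*{Res}_{w=0}\frac{(1+w)^{r-2}}{\prod_i\bigl(1-(d_i-1)w\bigr)}\,\frac{dw}{w^{j+1}},
\end{aligned}
\]
where $w=z/(1-z)$. If some $d_i\geq2$, all the last residues are positive. Otherwise they equal $\binom{r-2}j$, and the sum is nonzero exactly when $r-2\geq\delta$.
\end{proof}

\subsection{The class of the volume form}
Let $\xi$ be the Euler vector field on $X\setminus\{0\}$. The contraction $\vartheta=i_\xi\omega$ is a nowhere vanishing section of $\Omega^n_V(\rho)$. For $\svect\in H$, the formula $\nabla g=F^{-\svect}d(gF^{\svect})$ defines a flat logarithmic connection on $\Oo_V(\rho)$, with residue $s_i$ along $D_i$. Let $\mathcal L_{F,\svect}$ be its local system of flat sections on $U$. Then $\vartheta$ defines a class
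\[
\theta(F,\svect)\in H^n(U,\mathcal L_{F,\svect}).
\]

\begin{lemma}\label{lem:root}
If $\svect\in H$ and $\theta(F,\svect)\neq0$, then $\svect\in Z(B_F)$.
\end{lemma}

\begin{proof}
Suppose that $b\,u=uf\cdot Q$. Tensor this identity over $\Dmod_{\C^{M+1}}$ with $1\in\Oo_{\C^{M+1}}$. The result is an identity in the top de Rham cohomology of the affine variety $X^\circ$. With $g=Q(1)$, it reads
\[
b\,\omega F^{\svect}-gf\omega F^{\svect}=d(\eta F^{\svect})
\]
for some $\eta\in\Gamma(X^\circ,\Omega^n)[\svect]$.

Specialize to the given point of $H$. Every homogeneous component of $gf\omega$ has weight greater than $\rho$. Taking components of weight $\rho$ gives $b(\svect)\,\omega F^{\svect}=d(\eta_\rho F^{\svect})$. The Lie derivative of $\eta_\rho F^{\svect}$ along $\xi$ is zero because $\ell(\svect)=0$. Cartan's formula now yields
\[
b(\svect)\,\vartheta=-\nabla(i_\xi\eta_\rho),\qquad i_\xi\eta_\rho\in\Gamma\bigl(U,\Omega^{n-1}_V(\rho)\bigr).
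\]
Hence $b(\svect)\theta(F,\svect)=0$, and so $b(\svect)=0$.
\end{proof}

\begin{proposition}\label{prop:general}
Suppose that $r\geq2$ and $\chi(U)\neq0$. Then $H\subseteq Z(B_F)$ for all $F$ in a nonempty Zariski open set of tuples of degrees $d_1,\ldots,d_r$.
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the open set of tuples satisfying the normal crossings hypothesis. Let $H^\circ\subset H$ be the set of points with no integral coordinate. Since $r\geq2$, it is the complement of countably many proper affine subspaces of $H$.

For $(F,\svect)\in\mathcal B\times H^\circ$, the complex $(\Omega^\bullet_V(\log D)(\rho),\nabla)$ computes both $H^*(U,\mathcal L_{F,\svect})$ and $H^*_c(U,\mathcal L_{F,\svect})$; see \cite{Del70,EV}. As $U$ is affine, its hypercohomology is concentrated in degree $n$, where it has dimension $|\chi(U)|>0$.

These complexes depend algebraically on $(F,\svect)$. Their direct image on $\mathcal B\times H$ is a perfect complex which commutes with base change. On a Zariski open set containing $\mathcal B\times H^\circ$, it is therefore a vector bundle placed in degree $n$, and $\vartheta$ defines an algebraic section of this bundle. Let $W$ be the Zariski open set where the section is nonzero.

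We claim that $W\neq\varnothing$. Fix $(F_0,\svect)\in\mathcal B\times H^\circ$. Choose a compact twisted $n$-cycle $\gamma$ in the corresponding complement $U$ which is nonzero in homology. The period
\[
\Pi(F)=\int_\gamma\vartheta F^{\svect}
\]
is holomorphic for $F$ near $F_0$. If $W$ were empty, it would vanish identically. For each $i$, differentiate $m$ times with respect to $f_i$, in the directions of forms $g_{i,1},\ldots,g_{i,m}$ of degree $d_i$. At $F=F_0$ this gives
\[
\prod_i\bigl(s_i(s_i-1)\cdots(s_i-m+1)\bigr)\int_\gamma\frac{\prod_{i,a}g_{i,a}}{f^m}\,\vartheta F^{\svect}=0 .
\]
The scalar factor is nonzero. As $m$ and the $g_{i,a}$ vary, the displayed fractions span $\Oo(U)$. Thus every algebraic twisted $n$-form on $U$ has zero period on $\gamma$. This contradicts the comparison theorem \cite{Del70}, and proves the claim.

The image of $W$ in $\mathcal B$ is Zariski open and nonempty. For $F$ in this image, $\theta(F,\svect)\neq0$ at all points of $H^\circ$ in a nonempty Zariski open subset of $H$. These points are Zariski dense in $H$, and they lie in $Z(B_F)$ by Lemma~\ref{lem:root}.
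\end{proof}

\subsection{The strong monodromy conjecture for general tuples}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
Lemma~\ref{lem:euler} shows that (3) and (4) are equivalent.

Assume (3). Since $r\geq2$, there is a vector $\mathbf v$ parallel to $H$ with no zero coordinate. On a line $\svect+\tau\mathbf v$ in $H$, the sum over $J$ in $\Ztop_F$ tends to $\chi(U)$ as $\tau\to\infty$. It is therefore not identically zero on $H$, which gives (1). This sum is the limit as $t\to1$ of the corresponding sum in $Z^P_F$, so (1) implies (2). If (4) fails, then $\delta\geq r-1>0$, and (2) fails by Proposition~\ref{prop:cancellation}. This proves the equivalence.

Proposition~\ref{prop:general} gives $H\subseteq Z(B_F)$ for general $F$ under these conditions. The only other possible polar hyperplanes of $\Ztop_F$ are $s_i+1=0$. Near a general point of $X\cap(f_i=0)$, the variety $X$ is smooth, $f_i$ is a coordinate, and the other $f_j$ are units. Hence $s_i+1$ divides every element of $B_F$. The $r+1$ candidate hyperplanes are distinct, so all poles of $\Ztop_F$ are simple. Thus $b\,\Ztop_F$ is a polynomial for every $b\in B_F$.
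\end{proof}

\subsection{Examples and sharpness}

\begin{example}[Torus actions]
Suppose that $\sum_j(\alpha_j-1)D_j$ is the divisor of a multivalued volume form on $E$. Suppose also that $\C^\times$ acts on $(E,D)$ and scales this form with weight $w\neq0$. The family
\[
(\C^2\setminus\{0\})\times^{\C^\times}E\longrightarrow\Proj^1
\]
has $\deg\lambda=\pm w$. Theorem~\ref{thm:vanishing} thus contains the familiar cancellation caused by a torus action.
\end{example}

\begin{example}[The spinor variety]
Let $V\subset\Proj^{15}$ be the spinor tenfold. Here $\rho=8$, $\delta=4$, and $p=1+q^3$. For $r\leq5$ general linear forms, Proposition~\ref{prop:cancellation} gives
\[
\Ztop_F=\frac2{(s_1+1)\cdots(s_r+1)} .
\]
For $r\geq6$, the hyperplane $s_1+\cdots+s_r+8=0$ is polar and lies in $Z(B_F)$. The pair $(V_3,V_4)$ with $\alpha=-4$ has zero principal value integral, although a general $V_4$ has finite automorphism group \cite{DM}.
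\end{example}

\begin{example}[Bases of higher genus]
The hypothesis of Theorem~\ref{thm:vanishing} cannot be weakened to $\lambda\neq0$. The universal abelian surface over a compact Shimura curve with sufficient level structure has $\deg\lambda>0$. With empty boundary, the principal value integral of a fiber is $(1-t)^4\neq0$.
\end{example}

\begin{remark}[Limits of the method]
Projectivity is used in Lemma~\ref{lem:hamiltonian}, and a smooth proper holomorphic family is not enough. The twistor family of a K3 surface has $\deg\lambda=-2$ over $\Proj^1$, while its fibers have Euler characteristic $24$. Also, the proof of Theorem~\ref{thm:vanishing} only uses Betti numbers. It makes no assertion about principal value integrals in the Grothendieck ring of varieties.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bud} N. Budur, \emph{Bernstein--Sato ideals and local systems}, Ann. Inst. Fourier \textbf{65} (2015), 549--603.

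\bibitem{BSZ} N. Budur, Q. Shi, and H. Zuo, \emph{The monodromy conjecture for remarkable poles}, arXiv:2611.30999.

\bibitem{BVV} N. Budur, R. van der Veer, and A. Van Werde, \emph{Estimates for zero loci of Bernstein--Sato ideals}, Publ. Res. Inst. Math. Sci. \textbf{60} (2024).

\bibitem{Cad} C. Cadman, \emph{Using stacks to impose tangency conditions on curves}, Amer. J. Math. \textbf{129} (2007), 405--427.

\bibitem{CR02} W. Chen and Y. Ruan, \emph{Orbifold Gromov--Witten theory}, Contemp. Math. \textbf{310} (2002), 25--85.

\bibitem{CR04} W. Chen and Y. Ruan, \emph{A new cohomology theory of orbifold}, Comm. Math. Phys. \textbf{248} (2004), 1--31.

\bibitem{DY} D. Davis and R. Yang, \emph{Multivariate $V$-filtrations and the Strong Monodromy Conjecture for hyperplane arrangements}, arXiv:2605.25314.

\bibitem{DM} T. Dedieu and L. Manivel, \emph{On the automorphisms of Mukai varieties}, Math. Z. \textbf{300} (2022).

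\bibitem{Del68} P. Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES \textbf{35} (1968).

\bibitem{Del70} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{DJ} J. Denef and P. Jacobs, \emph{On the vanishing of principal value integrals}, C. R. Acad. Sci. Paris S\'er. I \textbf{326} (1998), 1041--1046.

\bibitem{DL} J. Denef and F. Loeser, \emph{Caract\'eristiques d'Euler--Poincar\'e, fonctions z\^eta locales et modifications analytiques}, J. Amer. Math. Soc. \textbf{5} (1992), 705--720.

\bibitem{Ein} L. Ein, \emph{Varieties with small dual varieties, I}, Invent. Math. \textbf{86} (1986), 63--74.

\bibitem{EV} H. Esnault and E. Viehweg, \emph{Logarithmic de Rham complexes and vanishing theorems}, Invent. Math. \textbf{86} (1986), 161--194.

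\bibitem{Est} A. Esterov, \emph{The monodromy conjecture for high-order poles, and norms of residue antiderivatives}, arXiv:2610.22111.

\bibitem{GX} W. Guo and F. Xiang, \emph{Bounds for codimension-one components of zero loci of Bernstein--Sato ideals}, arXiv:2609.19869.

\bibitem{Hir} F. Hirzebruch, \emph{Elliptic genera of level $N$ for complex manifolds}, in: Differential Geometrical Methods in Theoretical Physics, Kluwer, 1988, 37--63.

\bibitem{HLZ} A. Huang, B. H. Lian, and X. Zhu, \emph{Period integrals and the Riemann--Hilbert correspondence}, J. Differential Geom. \textbf{104} (2016), 325--369.

\bibitem{LMP} F. Lalonde, D. McDuff, and L. Polterovich, \emph{Topological rigidity of Hamiltonian loops and quantum homology}, Invent. Math. \textbf{135} (1999), 369--385.

\bibitem{LS} A. Lanteri and D. Struppa, \emph{Projective manifolds whose topology is strongly reflected in their hyperplane sections}, Geom. Dedicata \textbf{21} (1986), 357--374.

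\bibitem{Loe} F. Loeser, \emph{Fonctions d'Igusa $p$-adiques et polyn\^omes de Bernstein}, Amer. J. Math. \textbf{110} (1988), 1--21.

\bibitem{MS} D. McDuff and D. Salamon, \emph{Introduction to Symplectic Topology}, 3rd ed., Oxford Univ. Press, 2017.

\bibitem{Rod} B. Rodrigues, \emph{On the monodromy conjecture for curves on normal surfaces}, Math. Proc. Cambridge Philos. Soc. \textbf{136} (2004), 313--324.

\bibitem{Sei} P. Seidel, \emph{$\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings}, Geom. Funct. Anal. \textbf{7} (1997), 1046--1095.

\bibitem{Tan} S. Tan, \emph{The multivariable strong monodromy conjecture for plane curves}, arXiv:2608.26087.

\bibitem{TW} H.-H. Tseng and D. Wang, \emph{Seidel representation for symplectic orbifolds}, arXiv:1207.4246.

\bibitem{Vey} W. Veys, \emph{On motivic principal value integrals}, Math. Proc. Cambridge Philos. Soc. \textbf{143} (2007), 543--555.

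\bibitem{Wae} R. Waelder, \emph{Equivariant elliptic genera}, Pacific J. Math. \textbf{235} (2008), 345--377.

\bibitem{Wu} L. Wu, \emph{The strong monodromy conjecture for hyperplane arrangements}, arXiv:2605.25335.

\end{thebibliography}
\end{document}
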